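# The Limit of Optimizing T-Depth for Quantum Error Correction: Two Layers Are Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

## Abstract

The running time of an error-corrected quantum computer depends on T-depth, the number of T-gate layers it must execute in sequence. Recent work shows that ancillas can bring the T-depth of any Clifford+T circuit down to a constant, estimated at 122. We determine the optimal constant when Pauli corrections are tracked in software, as is usual for surface codes. Every Clifford+T circuit has an exact implementation of **T-depth 2** up to a Pauli frame, with no feed-forward, and T-depth 1 does not suffice. Given standard magic states, two rounds of Pauli measurements are likewise necessary and sufficient. The overhead is polynomial whenever the input has constant T-depth, so the known compression bounds carry over. We also treat measurement-free circuits. With prepared ancilla states the optimal T-depth is exactly 3, and with clean ancillas we reduce the bound from 122 to 32.

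## 1 Introduction

Quantum error correction (QEC) with the surface code [1] supplies Clifford gates directly and T gates through distilled magic states [2]. Consuming a magic state leaves a random Clifford error that must be resolved before the next T layer. With enough qubits, this chain of dependencies is what limits the speed of the computation [3, 4].

**Background:** Let $\omega=e^{i\pi/4}$, $T=\mathrm{diag}(1,\omega)$ and $S=T^2$. The gates CS, CCZ and CCCZ multiply a basis state by $i^{a_1a_2}$, $(-1)^{a_1a_2a_3}$ and $(-1)^{a_1a_2a_3a_4}$. The standard magic states are $|T\rangle=T|+\rangle$ and $|CCZ\rangle=CCZ|+\rangle^{\otimes3}$. A circuit has T-depth $d$ if it consists of $d$ layers of parallel T gates with arbitrary Clifford circuits around and between them. Each column of a circuit in $\pi/8$-rotation form [4] is one such layer. We ignore global phases.

A unitary circuit with $|0\rangle$ ancillas implements $U$ *up to a Pauli frame* if it maps

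$$|\psi\rangle\longmapsto\sum_h\gamma_h\,|h\rangle\otimes P_hU|\psi\rangle, \tag{1}$$

where the scalars $\gamma_h$ and Pauli operators $P_h$ do not depend on $\psi$. Measuring $h$ at the end leaves the desired state with a known Pauli error. No gate depends on a measurement. If the output is also measured, the frame only flips known bits of the result.

**Motivation:** Chatterjee, Ghosh and Ghosh [5] reduce T-depth by heuristically merging columns. Their best method averages about 51% on the instances where it wins, and 34% of their instances initially resist every method. Zhang and Chen [6] show that commutation and ancillas alone reach exactly the length of the longest anticommuting chain.

Much stronger reductions are now known. Nehoran, Slote and Yuen [7] implement every unitary in constant depth with fan-out and exponential width. Folkertsma and Speelman [8] compress $n$-qubit circuits of T-depth $d$ to constant T-depth at width $n^{O(d^2)}$. Their count for the constant, which they describe as unoptimized, is 122. Their second paper, which we cite through [9, §1.4], compresses logarithmic depth to constant depth with fan-out at polynomial width.

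Grewal and Parham [9] reduce T-depth $d$ to two non-Clifford blocks, each of depth $O(d)$, at width $n^{2^{O(d)}}$. They also show that eleven layers of arbitrary single-qubit diagonal gates suffice for the whole magic hierarchy. Kang et al. [10] obtain constantly many feed-forward rounds for Boolean functions, using exponential space and leaving garbage. These results leave open how many T layers are actually needed.

**Contributions:** Let $U$ be given by an $n$-qubit Clifford+T circuit with $d\ge1$ layers of at most $t$ T gates each, where $1\le t\le n$.

**Theorem 1 (two layers).** *Let $G=(900t)^{2^{d-1}}$.*

*(a) A circuit of T-depth 2 on $n+O(G)$ qubits implements $U$ up to a Pauli frame.*

*(b) Given at most $G$ states $|T\rangle$ and $|CCZ\rangle$, two rounds of Clifford gates and Pauli measurements apply $U$ up to a known Pauli operator. The second round depends on the first only through parities.*

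*The circuits and the Pauli frame are computable in time polynomial in $G$ and the input size.*

**Theorem 2 (no measurements).** *The following circuits exist on $(2n)^{2^{O(d)}}$ qubits.*

*(a) A circuit of T-depth 3 mapping $|\psi\rangle|\alpha\rangle$ to $U|\psi\rangle|\beta\rangle$. Here $\beta$ is independent of $\psi$, and $\alpha$ is a product of states from one finite list that works for all $U$.*

*(b) A circuit of T-depth at most 32 implementing $U$ with clean ancillas, which start and end in $|0\rangle$.*

**Theorem 3 (optimality).** *With any number of ancillas:*

*(a) No circuit of T-depth 1 implements $THT$ up to a Pauli frame.*

*(b) No circuit of T-depth 2 maps $|\psi\rangle|\alpha\rangle$ to $THTHT|\psi\rangle|\beta\rangle$ for all $\psi$, whatever the states $\alpha$ and $\beta$.*

Section 3 combines these theorems with [8] to lower the widths to $(2n)^{O(d^2)}$.

The main new ingredient is Lemma 3. It turns a non-Clifford gate on or off *after* its magic states have been consumed, using only Clifford operations. Its expansion over two additive shares is familiar from private information retrieval [11]. We also use gate teleportation [12] and measurement-based uncomputation [13]. Rewriting outcome-controlled gates as earlier Toffoli gates, which underlies Lemma 4, is an idea from [8, 9]. Section 2.3 adapts the catalysts of [8, 9] and the merging strategy and flag-qubit cleanup of [8]. Theorem 3(a) extends a theorem of Selinger [14] to arbitrary Pauli frames.

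**Paper Structure:** Section 2 gives the constructions. Section 3 proves the lower bounds and compares the results with earlier work. Section 4 concludes.

## 2 Optimization Strategies

### 2.1 Two-Round Protocols

CCZ has T-depth 1 with clean ancillas [14]. So does any product of CCZ gates, because each can act on its own CNOT copies of its inputs. The same holds for any set of Toffoli gates in which no qubit is both a control and a target.

A *switch* is a gate $CZ^\lambda$, where $\lambda$ is an affine function over $\mathbb F_2$ of classical bits. Switches and fixed Clifford gates give the following operations.

- A switched CNOT or SWAP takes one switch. For SWAP, switch the middle of its three CNOTs.
- A switched $S$ takes two. Apply $\mathrm{CNOT}^\lambda$ and then $CZ^\lambda$ onto an ancilla with $Y=+1$, and use $ZX=iY$. The opposite order gives $S^\dagger$.
- $CZ^{\lambda\lambda'}$ takes three. Copy one input to an ancilla with $\mathrm{CNOT}^\lambda$, apply $CZ^{\lambda'}$ between the ancilla and the other input, and uncopy.

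Let $U_\sigma$ be a unitary that may depend on a classical *setting* $\sigma$. A *two-round protocol* for $U_\sigma$ has two steps.

1. Adjoin ancillas $|0\rangle$, $|T\rangle$ and $|CCZ\rangle$. Apply a Clifford circuit independent of $\sigma$, and measure some qubits to obtain the *early* outcome $e$.
2. Apply fixed Clifford gates and switches that read $(\sigma,e)$. Measure all qubits except the outputs to obtain the *late* outcome $h$.

Every Kraus operator must be a scalar multiple of $PU_\sigma$, for a Pauli operator $P$ efficiently computable from $(\sigma,e,h)$. The *cost* is the number of magic states plus the number of switches.

**Lemma 1 (flattening).** *A two-round protocol for $U$ with $N$ switches yields a circuit of the form*

$$B\cdot\prod_{j=1}^{N}CCZ(y_j,c_j,c_j')\cdot A \tag{2}$$

*that satisfies (1) when given the same magic states. Here $A$ and $B$ are Clifford, the triples are disjoint, and $c_j,c_j'$ are $|+\rangle$ ancillas on which $A$ does not act. In particular, $U$ has T-depth at most 2 up to a Pauli frame.*

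*Proof.* Let $A$ be the first Clifford circuit, followed by computing the condition $\lambda_j$ of switch $j$ into a new qubit $y_j$. The early measurement can be deferred to the end. For each early outcome, the CCZ gates prepare the states $CZ^{\lambda_j}|{+}{+}\rangle$.

Where switch $j$ acted on qubits $a,a'$, instead apply CNOTs from $a$ to $c_j$ and from $a'$ to $c_j'$. If these two targets finally read $o,o'$, the effect is the phase $(-1)^{\lambda_j(a+o)(a'+o')}$. This is $CZ^{\lambda_j}$ times a known Pauli operator. For fixed $e$ the remaining operations are Clifford, so that operator propagates to known changes in the late outcome and the frame.

One T layer prepares all the magic states, and a second applies the CCZ gates. ∎

**Lemma 2 (composition).** *Suppose a procedure applies $U_\sigma$ up to a known Pauli operator and consists of three parts:*

- *a prefix of fixed Clifford gates and measurements on the data and on ancillas $|0\rangle,|T\rangle,|CCZ\rangle$;*
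- *a middle, which is a product of diagonal gates acting on parities of qubits, each having a two-round protocol whose setting is affine in $\sigma$ and the prefix outcomes;*
- *a suffix of fixed Clifford gates, measurements, and switches that read $\sigma$ and the prefix outcomes.*

*Then $U_\sigma$ has a two-round protocol whose cost is the sum of the costs of the parts.*

*Proof.* After the prefix, copy the inputs of each middle gate to separate ancillas. Run each gate's protocol on its copies, uncopy, and run the suffix.

The inner protocols act on disjoint qubits, and their first rounds do not depend on their settings. These first rounds therefore join the prefix in a single nonadaptive round. Every later operation is Clifford and is conditioned only on $\sigma$ and early outcomes. The Pauli errors of the inner protocols propagate through these operations to known changes in the late outcome and the frame. ∎

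### 2.2 Exact Reduction Techniques

**Switching Non-Clifford Gates:** We first build a small library of protocols, each from the preceding ones.

**Lemma 3.** *The gates in Table 1, where $\sigma\in\{0,1\}$, have two-round protocols on constantly many qubits with the listed costs.*

*Table 1: Costs of the basic protocols.*

| Gate | $T$ | $CCZ$ | $T^\sigma$ | $CS^\sigma$ | $CCZ^\sigma$ | $CCCZ$ | $CCCZ^\sigma$ |
|---|---|---|---|---|---|---|---|
| Cost | 3 | 4 | 10 | 32 | 19 | 98 | 548 |

*Proof.* Write $a$ for the input basis label. A sign whose exponent is affine in $a$, with known coefficients, is a known Pauli operator and can be ignored. We use three operations.

*Injection.* Given a state proportional to $\sum_z\theta(z)|z\rangle$, add $a$ into it with CNOTs and measure it. Outcome $e$ applies the phase $\theta(a\oplus e)$.

*Splitting.* In the prefix, adjoin $v_p$ in $|+\rangle$ and replace each $a_p$ by $u_p=a_p\oplus v_p$. At the end of the suffix, swap $u_p$ with $v_p$ if $\sigma=0$, and measure the second qubit of each pair. This uses one switch per input. Suppose the phase $\theta_\sigma(u,v)$ is applied in between. Outcome $h$ then gives

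$$|a\rangle\mapsto\begin{cases}\theta_1(a\oplus h,\,h)\,|a\oplus h\rangle,&\sigma=1,\\ \theta_0(h,\,a\oplus h)\,|a\oplus h\rangle,&\sigma=0.\end{cases} \tag{3}$$

Thus $v$ becomes a known constant when $\sigma=1$, and $u$ does when $\sigma=0$.

*Scratch bits.* In the middle, apply CCZ to $u_p$, $v_q$ and a new $|+\rangle$ qubit. After a Hadamard in the suffix, that qubit holds $u_pv_q$. Use it in diagonal gates and then measure it in the $X$ basis. Outcome $\kappa$ leaves the sign $(-1)^{\kappa u_pv_q}$. By (3), its exponent is affine in $a$ for *both* values of $\sigma$, so it can be ignored.

Each of the following constructions has the form required by Lemma 2.

1. **$T$.** Injecting $|T\rangle$ gives $\omega^{a\oplus e}=\omega^e\omega^a i^{-ea}$. Apply $S^e$. The cost is $1+2=3$.

2. **$CCZ$.** Injecting $|CCZ\rangle$ gives the sign exponent $\prod_p(a_p+e_p)$. Three switches remove $e_1a_2a_3$, $e_2a_1a_3$ and $e_3a_1a_2$. The cost is 4.

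3. **$T^\sigma$.** Split, apply $T$ to $u$, and apply $S^{-\sigma}$ to the scratch bit $uv$. Then $\theta_\sigma=\omega^{u-2\sigma uv}$. For $\sigma=1$ this is $\omega^a\omega^{-v}$ with $v$ constant. For $\sigma=0$ it is constant. The cost is $1+3+4+2=10$.

4. **$CS^\sigma$.** Use $i^{a_1a_2}=\omega^{a_1}\omega^{a_2}\omega^{a_1\oplus a_2}\,i^{-(a_1\oplus a_2)}$. The cost is $3\cdot10+2=32$.

5. **$CCZ^\sigma$.** Split. Let $f_j$ be the sum of the terms of $\prod_p(u_p+v_p)$ with exactly $j$ factors from $u$. Apply $(-1)^{f_3+f_2}$ using four CCZ gates. For constant $u$, the exponent is affine in $v$. For constant $v$, it equals $a_1a_2a_3+f_1+f_0$, and $f_1+f_0$ is affine in $u$. The cost is $3+4\cdot4=19$.

6. **$CCCZ$.** Hadamards turn two $|CCZ\rangle$ states into $\sum_z|z_1,z_2,z_1z_2\rangle|z_3,z_4,z_3z_4\rangle$. Apply CZ to the two product qubits and measure them in the $X$ basis, obtaining $e_5,e_6$. Inject the remaining four qubits. This prefix gives the sign exponent
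$$\prod_{p=1}^4(a_p+e_p)+e_5(a_1+e_1)(a_2+e_2)+e_6(a_3+e_3)(a_4+e_4).$$
Up to affine terms, it differs from $a_1a_2a_3a_4$ by
$$\sum_p e_p\prod_{q\ne p}a_q+\sum_{p<q}e_pe_q\prod_{r\ne p,q}a_r+e_5a_1a_2+e_6a_3a_4 .$$
Remove the four cubic terms with construction 5 and the quadratic terms with switches. The cost is $2+4\cdot19+6\cdot3+2=98$.

7. **$CCCZ^\sigma$.** Split, and define $f_j$ as before with four factors. Apply $(-1)^{f_4+f_3}$ using five CCCZ gates. Each of the six terms of $f_2$ factors as $(u_pv_r)(u_qv_s)$. For each, apply $CZ^\sigma$ to the two corresponding scratch bits. The total exponent is $f_4+f_3+\sigma f_2$. For $\sigma=0$ and constant $u$, it is affine in $v$. For $\sigma=1$ and constant $v$, it is $a_1a_2a_3a_4$ plus the affine function $f_1+f_0$. The cost is $4+5\cdot98+12\cdot4+6=548$. ∎

**Postponing the Corrections of a Layer:** The $S$ corrections of a T layer normally precede the next non-Clifford layer. We now move them past a layer of the form (2), at the price of turning them into gates from Table 1.

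**Lemma 4 (postponement).** *Let $L$ apply $T$ to qubits $x_1,\dots,x_t$ of a working register. Let*

$$W=\prod_{j=1}^N M_j^{\,m_j},\qquad m_j=c_jc_j',$$

*where the $M_j$ are commuting Hermitian Pauli operators on that register and $c_j,c_j'$ are qubits of a separate register. Set $\mu_{jp}=1$ if $M_j$ flips $x_p$, and $\mu_{jp}=0$ otherwise. Suppose each product $m_j$ is also held in an extra qubit.*

*Then a prefix using $t$ states $|T\rangle$ removes the extra qubits and, on outcomes $s\in\mathbb F_2^t$ and $e\in\mathbb F_2^N$, applies a multiple of $\Delta^{-1}WL$, where*

$$\Delta=\prod_p i^{s_px_p}\prod_j(-1)^{e_jm_j}\prod_{j,p:\,\mu_{jp}=1}i^{s_pm_j}(-1)^{s_px_pm_j}\prod_{j<k}(-1)^{\sigma_{jk}m_jm_k} \tag{4}$$

*and $\sigma_{jk}=\bigoplus_p s_p\mu_{jp}\mu_{kp}$.*

*Proof.* Inject the $|T\rangle$ states without correcting. This applies $D^{-1}L$, where $D=\prod_p i^{s_px_p}$.

Next apply each $M_j$ controlled on its extra qubit, which is a Clifford gate, and measure that qubit in the $X$ basis. This applies $EW$, where $E=\prod_j(-1)^{e_jm_j}$. The total is $EWD^{-1}L=\Delta^{-1}WL$ with $\Delta=WDW^{-1}E$.

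The operator $W$ permutes basis states up to phases. It fixes the $m_j$ and adds $\bigoplus_j\mu_{jp}m_j$ to $x_p$. Its phases cancel under conjugation, so

$$WDW^{-1}=\prod_p i^{\,s_p\left(x_p\oplus\bigoplus_j\mu_{jp}m_j\right)}.$$

For any bits $b_1,\dots,b_r$,

$$i^{\,b_1\oplus\dots\oplus b_r}=\prod_j i^{b_j}\prod_{j<k}(-1)^{b_jb_k},$$

because both sides equal $i^{w^2}$ with $w=\sum_j b_j$. Substituting gives (4). ∎

**Layer Absorption:** Algorithm 1 processes the circuit from its last T layer to its first, keeping a two-round protocol throughout.

> **Algorithm 1: Layer Absorption**
>
> **Input:** $U=C_dL_dC_{d-1}\cdots L_1C_0$, with Cliffords $C_k$ and T layers $L_k$
>
> **Output:** A circuit of T-depth 2 for $U$, up to a Pauli frame
>
> 1. Build a protocol for $C_dL_dC_{d-1}$ from the $T$ protocol.
> 2. For $k=d-1,\dots,1$:
>    - Flatten the current protocol to the form (2), and set $M_j=A^\dagger Z_{y_j}A$.
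>    - Take as the new protocol $C_{k-1}$, then the prefix of Lemma 4 for $L_k$, then $\Delta$, then $BA$ and the final measurement.
> 3. Flatten and return the protocol.

*Proof of Theorem 1.* Consider one iteration. With the stated $M_j$, circuit (2) equals $BAW$. A pair $c_j,c_j'$ in $|{+}{+}\rangle$ together with its product qubit is one $|CCZ\rangle$ state, up to a Hadamard. By Lemma 4, the new procedure applies $BAWL_kC_{k-1}$. This is the previous circuit preceded by $L_kC_{k-1}$, as required.

Every factor of (4) is an $S$, CZ, CS, CCZ or CCCZ gate switched by a parity of prefix outcomes. Put the first two kinds in the suffix and the others in the middle. Lemmas 2 and 3 then give a two-round protocol.

Suppose the previous cost was at most $g$, where $g\ge3t$, and included $N$ switches. The previous magic states number at most $g-N$, and the prefix adds $t+N$. The new cost is therefore at most

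$$(g-N)+(t+N)+2t+N+(32+19)tN+548\binom N2\le 2g+17g^2+274g^2\le300g^2 .$$

Starting from $g=3t$, the $d-1$ iterations give cost at most $G/300$. This proves (b), and Lemma 1 gives (a).

Each iteration adds $O(g^2)$ qubits, for a total of $O(G)$. Constructing the circuit and computing the frame require only the explicit formulas above and the propagation of Pauli operators through Clifford circuits. ∎

### 2.3 Removing the Measurements

To undo the frame coherently, we must control its algebraic degree. In this subsection ancillas may start in prepared states. A circuit *realizes $U$ with frame degree $r$* if it satisfies (1) with $P_h=X^{f(h)}Z^{g(h)}$, where $f$ and $g$ have degree at most $r$ over $\mathbb F_2$.

A *fresh layer* is a product of gates $CCZ(y_j,c_j,c_j')$ in which each pair $c_j,c_j'$ lies in an ancilla block that no earlier gate has touched. The $y_j$ lie outside these blocks.

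**Catalytic Phases:** The next lemma replaces Table 1.

**Lemma 5.** *Any product of gates $i^{y_1\cdots y_r}$ with $r\le8$ and $(-1)^{y_1\cdots y_r}$ with $r\le9$ is realized with frame degree 2 by Clifford gates and one fresh layer. Each gate uses one block of constant size.*

*Proof.* Expanding $\prod_p\bigl(1-(-1)^{y_p}\bigr)$ gives the integer identity

$$2^{r-1}y_1\cdots y_r=\sum_{\emptyset\ne J\subseteq[r]}(-1)^{|J|+1}\bigoplus_{p\in J}y_p .$$

Each gate can therefore be written as $i^{F(y)}$, where $128F(y)=\sum_{k=1}^{512}\nu_k\lambda_k(y)$ for integers $\nu_k$ and parities $\lambda_k$.

Take 512 registers, each holding an element of $\mathbb Z_{512}$ in unary, in the state with amplitudes

$$\chi(a_1,\dots,a_{512})\propto\begin{cases}i^{-l},&\sum_k a_k\equiv128\,l\pmod{512}\text{ for an integer }l,\\0,&\text{otherwise.}\end{cases}$$

If $b_k=a_k+\nu_k\lambda_k(y)$ for all $k$, then $\chi(a)=i^{F(y)}\chi(b)$. The block consists of $\chi$ and equally many $|+\rangle$ qubits.

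Compute the parities into work qubits. Consider one unary register $\mathbf a\in\mathbb F_2^{512}$, its parity $\lambda$, and the permutation matrix $\Pi$ of its shift. With a $|+\rangle$ register $\mathbf w$, apply the sign

$$(-1)^{\mathbf w\cdot\mathbf a+\lambda\,\mathbf w\cdot(\Pi\mathbf a+\mathbf a)}.$$

The cubic terms, over all registers and gates, form one fresh layer. Hadamards on $\mathbf w$ turn that register into $\mathbf b=\Pi^\lambda\mathbf a$. Hadamards on $\mathbf a$ replace it by a uniform superposition of labels $\boldsymbol\kappa$, with sign exponent

$$\boldsymbol\kappa\cdot\mathbf a=\boldsymbol\kappa\cdot\mathbf b+\lambda\,\boldsymbol\kappa\cdot(\Pi^{-1}\mathbf b+\mathbf b).$$

Uncompute the parities. For fixed labels $h=(\boldsymbol\kappa,\mathbf b)$, the dependence on $y$ is $i^{F(y)}$ times a sign. The exponent of that sign is linear in $y$, with coefficients quadratic in $h$. ∎

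Our finite list consists of $|0\rangle$, $|T\rangle$ and these blocks, each with or without extra qubits holding its products $c_jc_j'$.

**Lemma 6.** *Every state in the list can be prepared with clean ancillas in T-depth at most 14.*

*Proof.* First prepare, in binary, one register in $\frac12\sum_{l=0}^3i^{-l}|128l\rangle$ and 511 registers in the uniform state. These are stabilizer states.

One bit is converted to unary by Clifford gates. One Toffoli layer combines two unary registers into the unary encoding of their pair, and CNOTs then erase the originals. Four layers thus convert nine bits to unary.

Call the first register active. In each of nine rounds, pair every active register $a$ with an unused uniform register $b$, replace $a$ by $a-b$, and declare $b$ active. The sum of the active registers is preserved, so the result is $\chi$.

In unary, computing $a-b$ into a new register is bilinear and takes one Toffoli layer. So does erasing $a$ from $a-b$ and $b$. The erasure of one round and the computation of the next share a layer, because neither targets a control of the other. The nine rounds therefore take ten layers. The products $c_jc_j'$ can be computed in the last of them. ∎

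*Proof of Theorem 2.* We use two transformations. Each increases the width at most polynomially.

*Merging.* Suppose a circuit has frame degree $r\ge1$ and its last non-Clifford layer is fresh. Up to Cliffords before and after, its last two layers have the form $WL$ of Lemma 4. Supply the blocks with their product qubits and apply that lemma, keeping $s$ and $e$ in qubits instead of measuring them.

With $s_p$, $e_j$ and $\sigma_{jk}$ as additional inputs, every factor of (4) is covered by Lemma 5. The two layers thus become one fresh layer, up to a Pauli error quadratic in new labels $h'$. After the final Clifford, this error shifts the old labels $h$ by a quadratic function of $h'$. Substituting into the old frame gives degree at most $2r$.

*Correcting.* Suppose the frame has degree $r$. Give each output qubit $q$ a partner $q'$ in $|0\rangle$ and apply

$$\prod_q(X_qX_{q'})^{f_q(h)}(Z_qZ_{q'})^{g_q(h)} .$$

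This leaves exactly $U|\psi\rangle$, in a product with a state independent of $\psi$. The displayed Pauli operators commute, so a Clifford change of basis turns this operation into a sign of degree at most $r+1$. For $r=2$ it takes one T layer. For $r\le8$, Lemma 5 realizes it with one fresh layer and a new frame of degree 2.

(a) We claim that every $U$ is realized with frame degree 2 by two layers, the second of them fresh. For Clifford $U$, take empty layers. Now prepend one T layer, with its Clifford, to such a circuit. Writing (number of layers, frame degree), we obtain

$$(3,2)\xrightarrow{\text{merge}}(2,4)\xrightarrow{\text{merge}}(1,8)\xrightarrow{\text{correct}}(2,2).$$

Induction proves the claim at width $(2n)^{2^{O(d)}}$. A third layer corrects the final quadratic frame exactly.

(b) Let $C$ be the Clifford obtained by deleting the T gates, and put $R=C^{-1}U$. Control every T gate on a flag qubit, using a Toffoli, a T gate and another Toffoli. Appending $C^{-1}$ gives a circuit of T-depth at most $3d$ for controlled-$R$. Let $V$ be its implementation from (a). Then

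$$V^\dagger X_{\rm flag}V\,|1\rangle|\psi\rangle|\alpha\rangle=V^\dagger\bigl(|0\rangle\otimes R|\psi\rangle\otimes|\beta\rangle\bigr)=|0\rangle\otimes R|\psi\rangle\otimes|\alpha\rangle .$$

A T layer conjugates a Pauli operator to a Clifford. The two central layers therefore disappear, and $V^\dagger X_{\rm flag}V$ has T-depth at most 4. Prepare $\alpha$ beforehand, unprepare it afterwards, and apply $C$. By Lemma 6, the total is at most $14+4+14=32$. ∎

## 3 Comparison and Evaluation

**Analysis of Irreducibility:** Both lower bounds use the fact that a circuit of T-depth 1 conjugates Pauli operators to Cliffords. From $T^\dagger XT=(X-Y)/\sqrt2$ and $T^\dagger YT=(X+Y)/\sqrt2$, we obtain

$$(THT)^\dagger X(THT)=\tfrac12X+\tfrac12Y+\tfrac1{\sqrt2}Z, \tag{5}$$

$$(THTHT)^\dagger X(THTHT)=\tfrac{2-\sqrt2}{4}X-\tfrac{2+\sqrt2}{4}Y+\tfrac12Z. \tag{6}$$

*Proof of Theorem 3.* (a) Suppose the isometry $V$ in (1) has T-depth 1, with $U=THT$. Define $\epsilon_h=\pm1$ by $P_h^\dagger XP_h=\epsilon_hX$. For every bit string $u$,

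$$V^\dagger(Z^u\otimes X)V=\Bigl(\sum_h(-1)^{u\cdot h}\epsilon_h|\gamma_h|^2\Bigr)U^\dagger XU .$$

The function $h\mapsto\epsilon_h|\gamma_h|^2$ is nonzero, so its Fourier coefficient is nonzero for some $u$.

The left side is a submatrix of a Clifford. Every Clifford is a scalar multiple of a matrix over $\mathbb Z[i]$, since this holds for $H$, $S$ and CNOT. Hence the ratios of the nonzero Pauli coefficients of $U^\dagger XU$ lie in $\mathbb Q(i)$. By (5), one such ratio is $\sqrt2$, a contradiction.

(b) Let $U=THTHT$, and write the supposed circuit as $V_2V_1$, with each factor of T-depth at most 1. Define the isometry $J|\psi\rangle=V_1|\psi\rangle|\alpha\rangle$. With $X$ acting on the data qubit, both $K_1=V_1XV_1^\dagger$ and $K_2=V_2^\dagger XV_2$ are Clifford, and

$$K_1J=JX,\qquad K_2J=J\,U^\dagger XU .$$

The Clifford group is finite modulo phases, so some positive power of $K_1K_2$ is scalar. The same is then true of $Q=XU^\dagger XU$. Since $\det Q=1$, its eigenvalues are roots of unity, and its trace is an algebraic integer. But (6) gives $\operatorname{tr}Q=1-1/\sqrt2$, which is not an algebraic integer. ∎

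A single round of Pauli measurements on the data and on $|T\rangle$ and $|CCZ\rangle$ states is a circuit of T-depth 1. Part (a) therefore also shows that the two rounds in Theorem 1(b) are necessary.

**Reducing the Width:** We use the following result of Folkertsma and Speelman [8, Theorem 1.1 and Remark 5.12]. Every $n$-qubit Clifford+T circuit has an exact implementation with clean ancillas and T-depth at most 122. Its width is $(2n)^{O(d^2)}$ if the input has T-depth $d$. It is $\mathrm{poly}(n)\,2^{O(D^2)}$ if the input has depth $D$ in one- and two-qubit gates.

**Corollary 4.** *The T-depths in Theorems 1 and 2 are attained at width $(2n)^{O(d^2)}$, and at width $\mathrm{poly}(n)\,2^{O(D^2)}$.*

*Proof.* Apply our constructions to the compressed circuit, counting its ancillas as data. Its T-depth is an absolute constant, so the width grows by a fixed polynomial. ∎

Any other compression to constant T-depth transfers in the same way. For example, every polynomial-size constant-depth circuit with fan-out is approximated nonuniformly, to inverse-polynomial diamond-norm error, by a polynomial-size circuit of constant T-depth [8, Corollary 6.6]. Given the result reported in [9, §1.4], this covers all logarithmic-depth quantum circuits. They are therefore approximated by polynomial-size circuits of T-depth 2 with classical post-processing.

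**Effect of Partition Size:** A long circuit can also be treated in blocks of $k$ layers. Time-optimal execution [3] has one feed-forward step per T layer. The next result needs only one per block.

**Corollary 5.** *For every $k\ge1$, the unitary $U$ can be applied up to a known Pauli operator using $\lceil d/k\rceil+1$ rounds of Clifford gates and Pauli measurements, efficient classical feed-forward, and at most $\lceil d/k\rceil(900t)^{2^{k-1}}$ magic states.*

*Proof.* Apply Theorem 1(b) to each block. The frame from one block propagates through the fixed first Clifford of the next. It changes the early outcomes by known bits, which are corrected in software before the switches are set. The late round of each block can thus be performed together with the early round of the next. ∎

**Comparing the Optimization Methods:** Table 2 lists the results with their models. Theorem 2(b) uses the same model as [8]. The two optimal bounds use the additional freedoms shown.

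*Table 2: Non-Clifford depth after optimization.*

| Method | Model | Depth |
|---|---|---|
| Lookahead merging [5] | No ancillas, heuristic | No worst-case reduction |
| Commutation [6] | Clean ancillas | Longest anticommuting chain |
| Grewal–Parham [9] | Clean ancillas, arbitrary diagonal gates | At most 11 rotation layers |
| Folkertsma–Speelman [8] | Clean ancillas | At most 122 T layers |
| **Theorem 2(b)** | Clean ancillas | **At most 32 T layers** |
| **Theorem 2(a)** | Prepared ancillas, discarded afterwards | **3 T layers, optimal** |
| **Theorem 1** | Zero-state ancillas, Pauli frame | **2 T layers, optimal** |

*Summary of analysis:* With Pauli frames and enough ancillas, no circuit needs more than two T layers, regardless of its depth or T-gate density. The saving is in sequential non-Clifford steps, and it is paid for with qubits and magic states. The constants are large, and the exponents hidden in Corollary 4 are very large. We claim no resource saving on present hardware.

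## 4 Conclusion

We determined the worst-case T-depth of Clifford+T circuits in two models. It is exactly 2 up to a Pauli frame, and exactly 3 without measurements when ancilla states may be prepared in advance and discarded. Both bounds hold at widths polynomially related to those of any compression to constant T-depth. For clean ancillas the optimum lies between 3 and 32, and its value remains open. It also remains open whether two layers can be reached with an overhead small enough for practical use.
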